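\documentclass[letterpaper]{article}
\usepackage{lmodern}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}{Question}
\newtheorem*{thm*}{Theorem}
\newtheorem*{question*}{Question}

\newcommand{\PA}{\mathsf{PA}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\SSy}{\mathrm{SSy}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\upto}{\mathord{\upharpoonright}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\zn}{\emptyset^{(n)}}

\begin{document}
\title{The Degrees That Escape Tennenbaum's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
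\maketitle

\section{Introduction}

\subsection{Background -- Tennenbaum's Theorem and the Signature}

By a classical theorem of Tennenbaum, Peano Arithmetic has no computable nonstandard model. In fact, the Turing degrees that compute a nonstandard model are exactly the PA degrees. Pakhomov \cite{pakhomov} discovered that the obstruction goes away if one is free to choose the primitive notions of arithmetic.

\begin{definition}[Definitional Equivalence]
A \emph{definitional extension} of a theory is a conservative extension in which each new symbol is provably definable from the old ones. Two theories in disjoint signatures are \emph{definitionally equivalent} if they have a common definitional extension.
\end{definition}

We always fix such a common extension. If $T$ is definitionally equivalent to an extension of $\PA$, each model of $T$ then carries a model of $\PA$ on the same domain, and we call it \emph{nonstandard} if that model is.

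Pakhomov built a theory of one ternary predicate that is definitionally equivalent to $\PA$ and has a computable nonstandard model. He showed that true arithmetic admits no such theory, and asked about the theories $\PA_n$, consisting of $\PA$ and the true $\Pi_n$ sentences. Lutz and Walsh \cite{lw} showed that some consistent c.e.\ theories cannot be given a computable model by any change of signature.

\subsection{Maia's Theorem and New Results}

The question about $\PA_n$ was settled by Maia, using a predicate of arity $n+3$.

\begin{thm}[Maia \cite{maia}]\label{thm:maia}
For each $n$, some theory definitionally equivalent to $\PA_n$ has a computable nonstandard model.
\end{thm}

This is a statement about one possible value of the following invariant, also introduced in \cite{maia}.

\begin{definition}
The \emph{nonstandard spectrum} $\NS(T)$ is the class of all $Y\subseteq\omega$ that compute a nonstandard model of $T$.
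\end{definition}

For the usual signature of $\PA$ the spectrum consists of the PA degrees, and for the theories of Pakhomov and Maia it consists of all degrees. We paraphrase two questions from the last section of \cite{maia}.

\begin{question*}[Maia {\cite[Question 3]{maia}}]
Which classes are nonstandard spectra of c.e.\ theories definitionally equivalent to $\PA$? Does any lie strictly between the two known examples?
\end{question*}

\begin{question*}[Maia {\cite[Question 5]{maia}}]
Can Theorem \ref{thm:maia} be proved with one ternary predicate, or even one binary predicate?
\end{question*}

We answer both. \textbf{Throughout the paper}, we fix $n\geq0$ and a consistent theory $U$ consisting of a c.e.\ theory $U_0\supseteq\PA$ in the language of arithmetic together with the true $\Pi_n$ sentences. The main examples are $\PA=\PA_0$ and $\PA_n$. We write $Y\gg Z$ if $Y$ has PA degree relative to $Z$.

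\begin{definition}
A class $\CC\subseteq2^\omega$ is $\Sigma^0_{\omega+1}$ if $\CC=\{X:\exists e\,\forall i\ \theta_{e,i}(X)\}$ for a computable array $\theta_{e,i}$ of arithmetical formulas with a set variable. It is \emph{upward closed} if $X\in\CC$ and $X\leq_TY$ imply $Y\in\CC$.
\end{definition}

Our main result determines all nonstandard spectra.

\begin{thm*}[\ref{thm:main}]
A class $\CC$ is the nonstandard spectrum of a $\zn$-c.e.\ theory definitionally equivalent to $U$ if and only if it is upward closed, is $\Sigma^0_{\omega+1}$, and contains every $Y\gg\zn$.
\end{thm*}

The case $\CC=2^\omega$ is Theorem \ref{thm:maia}, and the case $U=\PA$ is a complete answer to the first question. The theories we construct for this result have infinite (computable) signatures. It turns out that they must: in a finite signature there is a threshold at the sixth level of the arithmetical hierarchy.

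\begin{definition}
For $k\geq0$, a class is $\Sigma^0_{k+6}[n]$ if it has the form $\{X:X^{(k+2)}\oplus\zn\in\mathcal E\}$ with $\mathcal E$ a $\Sigma^0_4$ class. Its complement is then $\Pi^0_{k+6}[n]$.
\end{definition}

By Post's theorem, every $\Sigma^0_{k+6}$ class is $\Sigma^0_{k+6}[n]$, and the two notions coincide when $n\leq k+2$.

\begin{thm*}[\ref{thm:binary}, case $k=0$]
Every upward closed $\Sigma^0_6[n]$ class that contains all $Y\gg\zn$ is the nonstandard spectrum of a theory of one binary relation that is definitionally equivalent to $U$.
\end{thm*}

Taking $\CC=2^\omega$ answers the second question. For $U=\PA$, other examples are the noncomputable sets and the sets that compute a Martin-L\"of random; both lie strictly between the two previously known spectra.

The level $\Sigma^0_6[n]$ is optimal, since the theorem fails for $\Pi^0_6[n]$ in every finite signature (Corollary \ref{cor:sharp}). This follows from an exact criterion for a large family of classes. For $F\subseteq\omega^\omega$, let $F^\uparrow$ be the class of sets that compute a member of $F$.

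\begin{thm*}[\ref{thm:finite}]
Let $\CC$ be an intersection of classes $F^\uparrow$, where each $F$ is an $F_\sigma$ set. Then $\CC$ is the nonstandard spectrum of a theory in a finite signature definitionally equivalent to $U$ if and only if it is $\Sigma^0_6[n]$ and contains every $Y\gg\zn$.
\end{thm*}

We do not obtain a description of \emph{all} spectra in finite signatures; see Section \ref{sec:questions}.

\subsection{A Naming Theorem}

The main difficulty is that the oracle of a model should satisfy a condition involving all of its finite jumps, while the arithmetic of the model is only a fixed number of jumps above the oracle. We overcome this with the following result.

\begin{thm*}[\ref{thm:naming}]
There is a computable sequence of definitions of elements $t_0,t_1,\dots$ with the following property. If $g\colon\omega\to\omega$ and $g(i)$ is computable from $X^{(i)}$ uniformly in $i$, then there is a nonstandard $N\models U$ with domain $\omega$, computable in $X\oplus\emptyset^{(n+1)}$, in which $t_i^N=g(i)$ for every $i$.
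\end{thm*}

Here $t_i^N=g(i)$ means that $t_i$ denotes the point $g(i)$ of the domain, which need not be the value of a numeral. We use half of the $t_i$ to name all elements of the model, and the other half to spell out a certificate that $X\in\CC$. We then choose a signature in which an unnamed element, or an incorrect certificate, exposes the whole standard system. An oracle for a model must therefore either compute a member of $\CC$ or have PA degree over $\zn$.

Several of our tools come from earlier work. The definitions $t_i$ are variants of the flexible formulas of Mostowski and Kripke \cite{kripke,mostowski} and of Guaspari's partially conservative sentences \cite{guaspari}. The idea of naming all elements by such definitions, of increasing complexity, is due to Hamkins \cite{hamkins}, who used it to build pointwise definable end extensions. Theorem \ref{thm:naming} combines it with Harrington's construction of an arithmetical nonstandard model with non-arithmetical theory (see \cite[Section 5.2]{enayat} for the history), which we carry out using Montalb\'an's true stages \cite{montalban}. Our jump inversion is a one-to-one Marker extension \cite{marker,gk}, and the passage to definitional equivalence is an easy case of a theorem of Friedman and Visser \cite{fv}. Andrews and Miller \cite{am} introduced spectra of complete theories and realized the PA degrees and the upward closure of the random degrees as such spectra. We use a forcing argument of theirs, going back to Richter \cite{richter}, in Section \ref{subsec:limits}.

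\subsection{Conventions}

Signatures are computable. Apart from that of arithmetic, we take them to be relational, replacing functions by their graphs. A \emph{copy} of a countably infinite structure has domain $\omega$ and is identified with its atomic diagram. The classes of formulas $\Sigma_k$ and $\Pi_k$ are cumulative, and are taken up to the usual prenex operations. A computation of $s$ steps only queries its oracle below $s$. If $Y\gg Z$, then every consistent $Z$-c.e.\ theory has a $Y$-computable completion and a $Y$-decidable model. Note that $U$ is $\zn$-c.e.

Let $p_j$ be the $j$-th prime, and $(u)_j$ the exponent of $p_j$ in $u$. The \emph{standard system} $\SSy(M)$ of a nonstandard $M\models\PA$ consists of the sets $\{j\in\omega:M\models p_j\mid z\}$ for $z\in M$. We use these standard facts (see \cite{kaye}).
\begin{enumerate}[label=(S\arabic*)]
\item $\SSy(M)$ is closed under $\oplus$ and $\leq_T$, and for each of its members $Z$ it contains some $Y\gg Z$.
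\item For each $k$, the $\Sigma_k$-type of any tuple lies in $\SSy(M)$. A set of $\Sigma_k$ formulas that lies in $\SSy(M)$ and is finitely satisfiable in $M$ is realized in $M$.
\item If the graph of $h\in\omega^\omega$ is in $\SSy(M)$, there is a nonstandard $u\in M$ with $(u)_i=h(i)$ for all $i\in\omega$.
\end{enumerate}
A model of $U$ agrees with the standard model on $\Sigma_n$ sentences. Hence the standard system of a nonstandard model of $U$ contains $\zn$, and also some $Z\gg\zn$.

\section{A General Naming Theorem}

\subsection{Generic Definitions}

\begin{lemma}\label{lem:generic}
From $k\geq1$ one can compute a formula $\tau(x)$ such that $\PA\vdash\exists!x\,\tau(x)$ and the following holds. If $\Delta$ is a set of $\Pi_k$ sentences with new constants, $c$ is a new constant (possibly occurring in $\Delta$), and $U_0\cup\Delta$ is consistent, then so is $U_0\cup\Delta\cup\{\tau(c)\}$.
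\end{lemma}

\begin{proof}
Fix a primitive recursive axiomatization of $U_0$. Using the diagonal lemma and the satisfaction predicate for $\Sigma_{k+1}$ formulas, let $\tau(x)$ say the following. Consider the least pair $\langle p,\delta\rangle$ such that $\delta$ is a $\Sigma_{k+1}$ formula in one variable, some number satisfies $\delta$, and $p$ is a $U_0$-proof of $\neg\exists x(\tau(x)\land\delta(x))$. If there is such a pair, then $x$ is the least number satisfying $\delta$; otherwise $x=0$. Clearly $\PA\vdash\exists!x\,\tau(x)$.

Suppose the conclusion fails. Then $U_0\vdash\neg(\tau(c)\land\psi(c,\vec c\,))$ for some finite conjunction $\psi$ from $\Delta$, where $\vec c$ lists the other constants. Put $\delta(x)\equiv\exists\vec y\,\psi(x,\vec y)$, and let $p$ be a $U_0$-proof of $\neg\exists x(\tau(x)\land\delta(x))$. In a model $M$ of $U_0\cup\Delta$, the pair $\langle p,\delta\rangle$ meets the conditions above. So the least such pair $\langle p',\delta'\rangle$ in $M$ is standard. By the definition of $\tau$, we have $M\models\exists x(\tau(x)\land\delta'(x))$. But $p'$ is a genuine $U_0$-proof of the negation, a contradiction.
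\end{proof}

\begin{definition}
Let $k_0=n+1$. Given $k_i$, let $\tau_i$ be the formula that Lemma \ref{lem:generic} provides for $k_i$, and compute $k_{i+1}>k_i$ with $\tau_i\in\Pi_{k_{i+1}}$. We write $t_i$ for the element defined by $\tau_i$.
\end{definition}

\subsection{True Stages}

The next lemma is a version of the true stage system of \cite{montalban}. We include a proof in order to have exactly the properties we need.

\begin{lemma}\label{lem:true}
Suppose $g(i)$ is computable from $X^{(i)}$ uniformly in $i$. There are uniformly $X$-computable strings $g_s\in\omega^{<\omega}$, with $g_0$ empty, and uniformly $X$-computable relations $<_i$ on $\omega$, such that:
\begin{enumerate}[label=(T\arabic*)]
\item $<_0$ is the usual order, and $r<_{i+1}s$ implies $r<_is$.
\item If $r<q$, $r<_{i+1}s$ and $q<_is$, then $r<_{i+1}q$.
\item If $r<_is$, then $g_r$ and $g_s$ have length at least $i$ and agree below $i$.
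\item There are infinite sets $\omega=C_0\supseteq C_1\supseteq\cdots$ such that $r<_is$ for all $r<s$ in $C_i$, and $g\upto i\subseteq g_s$ for all $s\in C_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\sigma$ be a finite or infinite sequence of numbers. Let $h_e^\sigma$ be the running time of $\Phi_e^\sigma(e)$ if it halts in at most $|\sigma|$ steps, and $0$ otherwise. Put $m_{-1}^\sigma=0$ and $m_e^\sigma=\max(m_{e-1}^\sigma+1,h_e^\sigma)$. Define
\[
J(\sigma)=\langle\sigma\upto m_0^\sigma,\ \sigma\upto m_1^\sigma,\ \dots\rangle,
\]
continuing as long as $m_e^\sigma\leq|\sigma|$, and coding each entry by a number. For infinite $F$, the sequence $J(F)$ uniformly computes $F'$, and $J(F\upto m_e^F)=J(F)\upto(e+1)$. Thus every finite initial segment of $J(F)$ is the image of a finite initial segment of $F$. Moreover,
\begin{equation}\label{eq:club}
\sigma\subseteq\sigma'\subseteq\sigma''\ \text{ and }\ J(\sigma)\subseteq J(\sigma'')\quad\Longrightarrow\quad J(\sigma)\subseteq J(\sigma'),
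\end{equation}
because $m_e^\sigma\leq m_e^{\sigma'}\leq m_e^{\sigma''}$, and the outer two are equal for $e<|J(\sigma)|$.

Put $F_i=J^i(X)$ and $\sigma^i_s=J^i(X\upto s)$. Since $F_i$ uniformly computes $X^{(i)}$, there is a functional $\Psi$ with $g(i)=\Psi^{F_i}(i)$. Let $g_s$ be the longest string of length at most $s$ such that, for $i<|g_s|$, the computation $\Psi^{\sigma_s^i}(i)$ halts in at most $|\sigma^i_s|$ steps with output $g_s(i)$. Define
\[
r<_is\iff r<s,\quad |g_r|\geq i,\quad\text{and}\quad\sigma^j_r\subseteq\sigma^j_s\text{ for all }j\leq i.
\]
Properties (T1) and (T3) are immediate. For (T2), we show $\sigma^j_r\subseteq\sigma^j_q$ by induction on $j\leq i+1$. This is clear for $j=0$. If it holds for some $j\leq i$, apply (\ref{eq:club}) to $\sigma^j_r\subseteq\sigma^j_q\subseteq\sigma^j_s$.

For (T4), let $B_i=\{s:\sigma^j_s\subset F_j\text{ for all }j\leq i\}$. If $r<s$ are in $B_i$, then $\sigma^j_r\subseteq\sigma^j_s$ for $j\leq i$, by induction on $j$ and (\ref{eq:club}) with $\sigma''=F_j$. By induction on $i$, each finite initial segment of $F_i$ equals $\sigma^i_s$ for some $s\in B_i$. So $B_i$ is infinite, and for $j\leq i$ the strings $\sigma^j_s$ tend to $F_j$ along $B_j$, hence along $B_i$. Therefore $C_i=\{s\in B_i:|g_s|\geq i\}$ is cofinite in $B_i$, and these sets are as required.
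\end{proof}

\subsection{Main Result}

\begin{thm}\label{thm:naming}
Suppose $g(i)$ is computable from $X^{(i)}$ uniformly in $i$. Then there is a nonstandard $N\models U$ with domain $\omega$, computable in $X\oplus\emptyset^{(n+1)}$, such that $t_i^N=g(i)$ for all $i$.
\end{thm}

\begin{proof}
Add constants $c_0,c_1,\dots$ to the language. List all formulas $\varphi_j(y)$ with at most $y$ free, in such a way that $\varphi_j$ mentions no constant beyond $c_j$. Take $g_s$ and $<_i$ from Lemma \ref{lem:true}.

At stage $s$ we produce a number $\ell_s>s$, increasing with $s$, and a $\zn$-c.e.\ index for a set of sentences $\Theta_s$ whose new constants are among the $c_j$ with $j<\ell_s$. Let $\Theta_s[i]$ be the set of $\Pi_{k_i}$ sentences in these constants that are provable from $\Theta_s$. We maintain four conditions.
\begin{enumerate}[label=(I\arabic*)]
\item $\Theta_s$ is consistent, contains $U$, and says that the $c_j$ with $j<\ell_s$ are distinct.
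\item $\Theta_s$ contains $\tau_j(c_{g_s(j)})$ for each $j<|g_s|$.
\item If $r<_is$, then $\Theta_r[i]\subseteq\Theta_s$.
\item For each $j<s$, $\Theta_s$ contains either $\forall y\neg\varphi_j(y)$ or some $\varphi_j(c_l)$.
\end{enumerate}
We begin with $\ell_0=1$ and $\Theta_0=U\cup\{c_0>\bar j:j\in\omega\}$. Each stage $s>0$ has three steps.

\smallskip
\emph{Step 1: Keep the earlier commitments.} Let $d$ be greatest such that $s$ has a $<_d$-predecessor; by (T3), $d\leq|g_s|$. For $i\leq d$, let $s_i$ be the greatest $r$ with $r<_is$. Thus $s-1=s_0\geq s_1\geq\dots\geq s_d$. Put
\[
\Delta_i=\Theta_{s_0}[0]\cup\dots\cup\Theta_{s_i}[i],
\]
a set of $\Pi_{k_i}$ sentences.

We claim that $\Theta_{s_i}\cup\Delta_i$ is consistent for each $i\leq d$. This is clear for $i=0$. Suppose it holds for $i$ and fails for $i+1$. As $\Delta_{i+1}\setminus\Delta_i$ consists of theorems of $\Theta_{s_{i+1}}$, that theory refutes a finite conjunction $\psi(\vec c\,)$ from $\Delta_i$. Here $\vec c$ displays the constants with index at least $\ell_{s_{i+1}}$. These do not occur in $\Theta_{s_{i+1}}$, so it proves the $\Pi_{k_i+1}$ sentence $\forall\vec y\,\neg\psi(\vec y)$, which therefore lies in $\Theta_{s_{i+1}}[i+1]$. By (T2), either $s_{i+1}=s_i$ or $s_{i+1}<_{i+1}s_i$. In both cases, using (I3) in the second, $\Theta_{s_i}$ proves $\forall\vec y\,\neg\psi(\vec y)$. This contradicts the consistency of $\Theta_{s_i}\cup\Delta_i$, and proves the claim.

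We start $\Theta_s$ with the consistent set $U\cup\Delta_d$. This secures (I3). Indeed, if $r<_is$, then by (T1) and (T2) either $r=s_i$ or $r<_is_i$, and in both cases $\Theta_r[i]\subseteq\Theta_{s_i}[i]$. It also secures (I2) for $j<d$, since by (T3) the sentence $\tau_j(c_{g_s(j)})$ belongs to $\Theta_{s_d}[d]$.

\smallskip
\emph{Step 2: Assign the remaining definitions.} Choose $\ell$ greater than $s$, $\ell_{s-1}$ and all values of $g_s$, and add the statements that $c_0,\dots,c_{\ell-1}$ are distinct. This preserves consistency: the old constants are declared distinct in $\Delta_0$, the others have not been mentioned, and all models of $U$ are infinite. Then add $\tau_j(c_{g_s(j)})$ for $j=d,\dots,|g_s|-1$ in turn. Just before the sentence with index $j$ is added, the theory consists of $U_0$ and a set of $\Pi_{k_j}$ sentences. So Lemma \ref{lem:generic} shows that consistency is preserved.

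\smallskip
\emph{Step 3: Add witnesses.} Treat each $j<s$ in turn. If the current theory proves $\forall y\neg\varphi_j(y)$, add this sentence. If not, and $\varphi_j(c_l)$ is consistent with it for some constant $c_l$ already in use, add the first such sentence. Otherwise take the next unused constant $c$, and add $\varphi_j(c)$ together with the statements that $c$ differs from all constants in use. Each option preserves consistency. Let $\ell_s$ be the final number of constants in use.

\smallskip
This ends the construction. It uses $X$ for the true stage data and $\emptyset^{(n+1)}$ for questions about the consistency of $\zn$-c.e.\ theories. Now put
\[
\Theta=\bigcup_{i\in\omega}\ \bigcup_{s\in C_i}\Theta_s[i].
\]
By (T4) and (I3), any finite subset of $\Theta$ is contained in $\Theta_s$ for a large enough $s$ in a suitable $C_i$. Hence $\Theta$ is consistent. Every sentence is $\Pi_{k_i}$ for some $i$, and each $C_i$ is infinite. So $\Theta$ contains $U$, the sentences $c_0>\bar j$, the distinctness of all the constants, and one of the alternatives in (I4) for every $j$. By (I2) and (T4), it also contains every $\tau_j(c_{g(j)})$.

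Thus $\Theta$ is a complete Henkin theory. Let $N$ be its canonical model, identifying $c_j$ with $j$. Then $N$ is a nonstandard model of $U$ and $t_i^N=g(i)$. Finally, each atomic sentence is decided at Step 3 of some stage $s$. The decision lies in $\Theta_s[0]$, which is contained in $\Theta$ because $C_0=\omega$. Hence $N\leq_TX\oplus\emptyset^{(n+1)}$.
\end{proof}

\section{Jump Inversion up to Definitional Equivalence}

\subsection{Schemes}

\begin{definition}
A \emph{scheme} $\cA$ is a computable list of parameter-free arithmetical formulas that defines, in each $M\models\PA$, a structure $\cA(M)$ whose domain $D$ is an unbounded subset of $M$. The scheme is \emph{full} if every relation on $D$ given by a parameter-free arithmetical formula is definable in $\cA(M)$, by a formula independent of $M$.
\end{definition}

We code tuples and finite disjoint unions by pairing. The increasing enumeration of $D$ is a definable bijection $M\to D$. It carries the graphs of $+$ and $\times$ to two relations on $D$, which we call the \emph{transported arithmetic}. Any scheme whose relations include the transported arithmetic is full.

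\begin{lemma}\label{lem:theory}
For each full scheme $\cA$ there is a $\zn$-c.e.\ theory $T$ in the signature of $\cA$, definitionally equivalent to $U$, whose nonstandard models are, up to isomorphism, the structures $\cA(M)$ with $M\models U$ nonstandard.
\end{lemma}

\begin{proof}
Pull the relations of $\cA(M)$ back to $M$ along the enumeration of $D$, and let $W$ be the extension of $U$ by their definitions. Let $T$ be the set of consequences of $W$ in the signature of $\cA$. By fullness, $W$ proves definitions of the arithmetical symbols in that signature. So $W$ is a definitional extension of both theories. Every axiom of $W$ is $W$-provably equivalent to its translation, which therefore belongs to $T$. Thus the models of $T$ are precisely the reducts of the models of $W$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $\cA$ be a full scheme with domain $D$, and $\cB$ a scheme with domain $E\supseteq D$. Suppose that $D$, the relations of $\cA$, and an injection of $E$ into a finite disjoint union of powers of $D$ are definable in $\cB(M)$, uniformly in $M$. Then $\cB$ is full.
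\end{lemma}

\begin{proof}
The injection is arithmetically definable. So it carries each arithmetically definable relation on $E$ to finitely many arithmetically definable relations on $D$. These are definable in $\cA(M)$, hence in $\cB(M)$, and we pull them back.
\end{proof}

\subsection{Hiding Relations}

\begin{definition}
A scheme is \emph{graded} if each of its symbols has been given a \emph{level} in $\omega$, with only finitely many symbols of positive level. A \emph{graded $Y$-copy} of $\cA(M)$ is a copy in which the relations of level $0$ are uniformly $Y$-computable and each relation of level $j>0$ is $Y^{(j)}$-computable.
\end{definition}

\begin{thm}\label{thm:hide}
Let $\cA$ be a full graded scheme. There is a $\zn$-c.e.\ theory $T$, definitionally equivalent to $U$, such that
\[
\NS(T)=\{Y:\cA(M)\text{ has a graded $Y$-copy for some nonstandard }M\models U\}.
\]
If the signature of $\cA$ is finite, then $T$ can be taken to have a single binary relation.
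\end{thm}

\begin{proof}
Suppose the highest level is $m>0$. We find a full graded scheme $\cB$ with highest level $m-1$, such that $\cB(M)$ has a graded $Y$-copy exactly when $\cA(M)$ does.

Let $R\subseteq D^r$ range over the relations of level $m$ and their complements. For each $R$, adjoin a new sort $A_R=D^{r+1}\sqcup R$. Let $\iota_R\colon D^{r+1}\to A_R$ be the inclusion, and let $\pi_R\colon A_R\to D^r$ send both $(\vec x,y)\in D^{r+1}$ and $\vec x\in R$ to $\vec x$. To form $\cB$, delete the relations of level $m$, add the graphs of $\iota_R$ and $\pi_R$ at level $m-1$, and add predicates for $D$ and the $A_R$ at level $0$. We have
\begin{equation}\label{eq:marker}
R(\vec x)\iff\exists a\,\bigl(\pi_R(a)=\vec x\ \land\ \forall y\ \iota_R(\vec x,y)\neq a\bigr).
\end{equation}
Each element of $A_R$ is either $\iota_R(\vec x,y)$ for a unique tuple, or the unique witness to (\ref{eq:marker}) for a unique $\vec x$. So $\cB$ is full by Lemma \ref{lem:full}.

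In a graded $Y$-copy of $\cB(M)$, the set $D$ is $Y$-computable. By (\ref{eq:marker}), each deleted relation and its complement are $\Sigma^0_2$ in $Y^{(m-1)}$. We thus obtain a graded $Y$-copy of $\cA(M)$.

Conversely, take a graded $Y$-copy of $\cA(M)$, and a $Y^{(m-1)}$-computable approximation $R_s$ converging to $R$. Let $V_{\vec x}$ be the set of all $s$ other than the least one, if it exists, from which $R_s(\vec x)$ holds forever. These sets are uniformly c.e.\ in $Y^{(m-1)}$. The set $V_{\vec x}$ omits one number if $R(\vec x)$ holds, and none otherwise. Let $v_{\vec x}$ enumerate it without repetition. Present $A_R$ as $\omega^r\times\omega$, with $\pi_R$ the projection and $\iota_R(\vec x,y)=(\vec x,v_{\vec x}(y))$. This gives a graded $Y$-copy of $\cB(M)$.

After $m$ such steps every symbol has level $0$, and Lemma \ref{lem:theory} gives $T$.

If the signature is finite, we make one more change before applying that lemma. Pad all relations to a common arity $r\geq1$, and code their truth values at $\vec x\in D^r$ by a number $\chi(\vec x)$ in a fixed finite set of positive integers. Form a directed graph as follows. Put a loop on each element of $D$. For each $\vec x$, add a directed cycle of new vertices $v_1,\dots,v_{r+\chi(\vec x)}$, with edges $v_i\to x_i$ for $i\leq r$. Then $D$ is the set of vertices with loops. The cycle belonging to $\vec x$, with its starting point, is the unique loopless cycle whose first $r$ vertices point to $x_1,\dots,x_r$ respectively. Hence the graph scheme is full by Lemma \ref{lem:full}. A copy of the structure computes a copy of the graph, and a copy of the graph computes $\chi$ by searching for these cycles.
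\end{proof}

\section{Escaping Tennenbaum's Theorem in Prescribed Degrees}

\subsection{Arbitrary Signatures}

We first supply the certificates mentioned in the introduction. For $f\in\omega^\omega$, put $X_f=\{j:f(1+\langle0,j\rangle)=1\}$.

\begin{lemma}\label{lem:tree}
For every $\Sigma^0_{\omega+1}$ class $\CC$ there is a computable tree $K\subseteq\omega^{<\omega}$ with the following properties. Every path $f$ of $K$ has $X_f\in\CC$. Conversely, every $X\in\CC$ equals $X_f$ for a path $f$ such that $f(i)$ is computable from $X^{(i)}$ uniformly in $i$.
\end{lemma}

\begin{proof}
Write $\CC=\{X:\exists e\forall i\ \theta_{e,i}(X)\}$. Regard $f$ as a number $e=f(0)$ together with an array $w(l,j)=f(1+\langle l,j\rangle)$, and put $X_l=\{j:w(l,j)>0\}$. Require that $w(0,j)\leq1$, and that for all $s$ we have $w(l+1,j)=s+1$ if and only if $\Phi_j^{X_l}(j)$ halts in exactly $s$ steps. This forces $X_l=X_f^{(l)}$. From $e$ and $i$ we can compute $(l,j)$ such that $\theta_{e,i}(X)$ is equivalent to $j\in X^{(l)}$ for all $X$. Require also that $w(l,j)>0$ for these pairs.

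All these conditions are $\Pi^0_1$, so they define the set of paths of a computable tree. Given $X\in\CC$ and a witness $e$, the value $w(l,j)$ is uniformly computable from $X^{(l)}$, and $l\leq\langle l,j\rangle$.
\end{proof}

\begin{thm}\label{thm:main}
For a class $\CC\subseteq2^\omega$, the following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $\CC=\NS(T)$ for some $\zn$-c.e.\ theory $T$ definitionally equivalent to $U$.
\item $\CC$ is upward closed, is $\Sigma^0_{\omega+1}$, and contains every $Y\gg\zn$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume (1). Upward closure is clear. The theory $T\cup\{c>\bar j:j\in\omega\}$ is consistent and $\zn$-c.e., so each $Y\gg\zn$ computes a model of it. Finally, $Y\in\NS(T)$ if and only if there is $e$ such that $\Phi_e^Y$ is the diagram of a structure with an element above all numerals, and, for every sentence $\varphi$, either $\varphi\notin T$ or $\varphi$ holds in that structure. For each $e$ and $\varphi$ this is an arithmetical statement about $Y$, which can be written down effectively.

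Now assume (2), and take $K$ from Lemma \ref{lem:tree}. Write $a_j=t_{2j}$ and $b_i=t_{2i+1}$. Let $\alpha_0,\alpha_1,\dots$ be a computable list of the sentences
\[
a_j\neq a_l\quad(j\neq l)\qquad\text{and}\qquad\neg\bigwedge_{i<|\rho|}b_i=a_{\rho(i)}\quad(\rho\in\omega^{<\omega}\setminus K).
\]
Define a full graded scheme $\cA$ with domain $M$. It has the graphs of $+$ and $\times$ at level $n+1$. At level $0$ it has unary predicates $Q_j$ and $R_j$, for $j\in\omega$, given by
\begin{align*}
Q_j(u)&\iff b_{1+\langle0,j\rangle}=a_1,\\
R_j(\langle x,z\rangle)&\iff p_j\mid z\ \land\ \neg\Bigl(\bigwedge_{l\leq j}\alpha_l\ \land\ \bigvee_{l\leq j}x=a_l\Bigr).
\end{align*}
Here $\langle\cdot,\cdot\rangle$ is Cantor's pairing bijection, and each $Q_j$ holds of all elements or of none. Call $\{j:R_j(u)\}$ the \emph{label set} of $u$. By Theorem \ref{thm:hide}, it suffices to prove that $Y\in\CC$ exactly when $\cA(M)$ has a graded $Y$-copy for some nonstandard $M\models U$.

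\smallskip
Suppose such a copy exists. Then $Y$ computes the label set of each element. Choose $z\in M$ coding a set $Z\gg\zn$. If some $\alpha_l$ is false in $M$, let $x$ be arbitrary; if some element of $M$ differs from all the $a_l$, let $x$ be such an element. In either case the label set of $\langle x,z\rangle$ differs only finitely from $Z$. So $Y\gg\zn$, and $Y\in\CC$.

In the remaining case, all the $\alpha_l$ are true and the $a_l$ enumerate $M$ without repetition. Define $f$ by $b_i=a_{f(i)}$. The sentences $\alpha_l$ ensure that $f$ is a path of $K$, so $X_f\in\CC$. The predicates $Q_j$ show that $X_f\leq_TY$. Again $Y\in\CC$.

\smallskip
Conversely, let $X\in\CC$, and choose $f$ for $X$ as in Lemma \ref{lem:tree}. Apply Theorem \ref{thm:naming} with $g(2j)=j$ and $g(2i+1)=f(i)$. We obtain a nonstandard $N\models U$ on $\omega$, computable in $X^{(n+1)}$, with $a_j^N=j$ and $b_i^N=f(i)$. All the $\alpha_l$ hold in $N$, and $Q_j$ holds exactly when $j\in X$. The label set of $\langle x,z\rangle$ is
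\[
\{j<x:N\models p_j\mid z\},
\]
where $j<x$ refers to the usual order of the domain $\omega$. This set is finite, and its canonical index is computable from $N$. Every finite set is the label set of infinitely many elements, as we see by fixing a suitable standard $z$ and varying $x$.

Fix a computable assignment of finite sets to the natural numbers in which each finite set occurs infinitely often. Together with the $Q_j$, it gives an $X$-computable copy of the level $0$ part of $\cA(N)$. Matching elements with equal label sets in order of appearance gives an $N$-computable isomorphism. Carrying $+$ and $\times$ across it, we obtain a graded $X$-copy of $\cA(N)$.
\end{proof}

\subsection{One Binary Relation}

In a finite signature we replace the predicates $R_j$ by the familiar coding of a family of sets into cycles.

\begin{lemma}\label{lem:flower}
Let $\varphi(u,j)$ be an arithmetical formula. There is a scheme $\cV$ in a finite signature such that the following hold for every countable nonstandard $M\models\PA$, where $W_u=\{j\in\omega:M\models\varphi(u,j)\}$ for $u\in M$.
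\begin{enumerate}[label=(\alph*)]
\item Each $W_u$ is c.e.\ in every copy of $\cV(M)$.
\item If the family $\{W_u:u\in M\}$ has a uniformly $Z$-c.e.\ enumeration, then $\cV(M)$ has a $Z$-computable copy.
\item Between any two $Z$-computable copies of $\cV(M)$ there is a $Z''$-computable isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a \emph{center} for each $(u,v)\in M^2$. Attach to it a directed cycle of length $j+1$ for each $j\in M$ satisfying $\varphi(u,j)$, and a copy of the integers of $M$ with their successor relation. The signature consists of a predicate for centers, the successor relation, and the relation of attachment to a center.

Seen from outside $M$, the center $(u,v)$ carries one cycle of length $j+1$ for each $j\in W_u$, countably infinitely many $\mathbb Z$-chains, and nothing else. Each member of the family occurs at infinitely many centers. This gives (a) and (b). For (c), the oracle $Z''$ decides whether two centers carry the same set of finite cycle lengths, so it matches the centers by a back-and-forth argument. It also decides whether a point lies on a finite cycle, and whether two points lie on the same chain. So it can match the finite cycles by length and the chains in order of appearance.
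\end{proof}

\begin{thm}\label{thm:binary}
Let $k\geq0$, and let $\CC$ be an upward closed $\Sigma^0_{k+6}[n]$ class that contains every $Y\gg\zn$. If $k>0$, assume also that $\CC$ contains every $Y$ with $Y^{(k)}\geq_T\emptyset^{(k+1)}$. Then $\CC=\NS(T)$ for a theory $T$ of one binary relation that is definitionally equivalent to $U$.
\end{thm}

\begin{proof}
Put $X^*=X^{(k+2)}\oplus\zn$, and write
\[
\CC=\{X:\exists a\,\forall b\ X^*\notin\mathcal O_{a,b}\},
\]
with the classes $\mathcal O_{a,b}$ uniformly $\Pi^0_2$.

\smallskip
\emph{The trees.} The relation $Z=X^*$ is $\Pi^0_2$: the intermediate jumps can be read off from $Z$ by fixed computable reductions, and the relation $B=A'$ is $\Pi^0_2$. Thus $\{X^*\}\cap\mathcal O_{a,b}$ is a $\Pi^0_2(X)$ class, uniformly in $X,a,b$. Write it as the class of $Z$ such that, for each $c$, some initial segment of $Z$ satisfies a uniformly $X$-decidable condition $\gamma_c$. Let $S^X_{a,b}$ be the tree of finite sequences of binary strings $\zeta_0\subsetneq\zeta_1\subsetneq\cdots$ in which each $\zeta_c$ has an initial segment satisfying $\gamma_c$. This tree is uniformly $X$-computable. It has a path if and only if $X^*\in\mathcal O_{a,b}$, and then it has an $X^*$-computable path.

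Regard a set $P$ as a join of columns $P_0,\dots,P_{k+3}$. We define trees $H_0,\dots,H_{k+2}\subseteq\omega^{<\omega}$, uniformly computable from $P$, each by attaching a family of subtrees to a root.
\begin{itemize}
\item For $l\leq k+1$, the tree $H_l$ tests whether $P_{l+1}=P_l'$. For each $e\in P_{l+1}$ it has a chain that grows as long as $\Phi_e^{P_l}(e)$ has not halted. For each pair $(e,s)$ such that $e\notin P_{l+1}$ and $\Phi_e^{P_l}(e)$ halts within $s$ steps, it has an infinite chain.
\item The tree $H_{k+2}$ has a chain of length $\min P_{k+3}$, which is infinite if $P_{k+3}$ is empty. It also has a copy of $S^{P_0}_{a,b}$ for each pair $(a,b)$ with $a=\min P_{k+3}$.
\end{itemize}
Let $l\leq k+1$. If $P_{l+1}=P_l'$, then $H_l$ is well-founded and c.e.\ in $P_l$. Otherwise it has a computable path. Next, if $H_{k+2}$ is well-founded, then it is $P_0$-computable and $P_0\in\CC$. Otherwise it has a $P_0^*$-computable path.

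Let $\widehat H_l$ consist of the strings $\rho$ such that the string with entries $\lfloor\rho(i)/2\rfloor$ lies in $H_l$. If $h$ is a path of $H_l$ and $Z\in2^\omega$, then $2h+Z$ is a path of $\widehat H_l$. If $H_l$ is well-founded, so is $\widehat H_l$.

\smallskip
\emph{The scheme.} For $M\models\PA$, put $P=\{j\in\omega:M\models p_j\mid t_0\}$. Inside $M$ we can run the algorithm for $\widehat H_l$ with the oracle $\{j:p_j\mid t_0\}$, and on standard inputs it gives the correct answer for $P$. So, identifying strings with their codes, there is a formula $\varphi_l(u,j)$ whose associated sets are
\[
W_0=\omega,\qquad W_1=P_0\oplus\overline{P_0},\qquad W_u=\{\rho\in\widehat H_l:\rho(i)=(u)_i\text{ for all }i<|\rho|\}\quad(u\geq2).
\]
Let $\cV_l$ be the scheme that Lemma \ref{lem:flower} provides for $\varphi_l$. Put $\lambda(l)=l-1$ for $1\leq l\leq k+1$, and $\lambda(0)=\lambda(k+2)=0$. Let $\cA$ be the disjoint union of the $\cV_l$, with predicates for their domains at level $0$, the relations of $\cV_l$ at level $\lambda(l)$, and the transported arithmetic of the whole union at level $m=k+n+5$. This is a full scheme in a finite signature. By Theorem \ref{thm:hide}, it again suffices to determine which oracles admit a graded copy.

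\smallskip
\emph{A graded $Y$-copy gives $Y\in\CC$.} Let $\cA(M)$ have such a copy, with $M\models U$ nonstandard. Note that $P\in\SSy(M)$, and that $P_0\leq_TY$ by Lemma \ref{lem:flower}(a) applied to $W_1$. Moreover:
\begin{quote}
If $H_l$ has a path $h$ in $\SSy(M)$, then $Y^{(\lambda(l))}$ computes every $Z\in\SSy(M)$.
\end{quote}
Indeed, by (S3) some $u\geq2$ codes $2h+Z$. Then $W_u$ is the set of initial segments of $2h+Z$, and it is c.e.\ in $Y^{(\lambda(l))}$.

Suppose first that $P_{l+1}\neq P_l'$ for some $l\leq k+1$, and take the least such $l$. Then $H_l$ has a computable path. If $l\leq1$, we conclude that $Y\gg\zn$. If $l\geq2$, then $k>0$ and $Y^{(l-1)}$ computes $P_l=P_0^{(l)}$, so $Y^{(k)}\geq_T\emptyset^{(k+1)}$. In both cases $Y\in\CC$.

Otherwise $P_{k+2}=P_0^{(k+2)}$, so $P_0^*\in\SSy(M)$. If $H_{k+2}$ has a path, it has one in $\SSy(M)$, and $Y\gg\zn$. If it has none, then $P_0\in\CC$. Again $Y\in\CC$.

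\smallskip
\emph{Each $X\in\CC$ admits a graded $X$-copy.} Let $a$ witness that $X\in\CC$. Put $P_l=X^{(l)}$ for $l\leq k+2$, and $P_{k+3}=\{a\}$. By Lemma \ref{lem:generic}, the theory
\[
U\cup\{c>\bar j:j\in\omega\}\cup\{p_j\mid c:j\in P\}\cup\{p_j\nmid c:j\notin P\}\cup\{\tau_0(c)\}
\]
is consistent. It is c.e.\ in $X^{(k+n+2)}$, so it has an $X^{(m-2)}$-decidable model $M$.

Each $\widehat H_l$ is now well-founded and $\Sigma^0_2$ in $X^{(\lambda(l))}$. Write $[\rho]$ for the set of initial segments of $\rho$. For $u\geq2$, well-foundedness gives $W_u=[\rho]$ for some $\rho\in\widehat H_l$. Every such $\rho$ occurs, since we may choose $u$ to begin with $\rho$ and have a nonstandard next exponent. So the family coded by $\cV_l(M)$ is
\[
\{\omega,\ X\oplus\overline X\}\cup\{[\rho]:\rho\in\widehat H_l\}.
\]
Write $\rho\in\widehat H_l$ as $\exists w\forall v\ \eta(\rho,w,v)$, with $\eta$ decidable in $X^{(\lambda(l))}$. For each pair $(\rho,w)$, enumerate $[\rho]$, and go on to enumerate all of $\omega$ if some $v$ fails $\eta(\rho,w,v)$. Adding the two special sets, we obtain an enumeration of the family that is uniformly c.e.\ in $X^{(\lambda(l))}$.

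By Lemma \ref{lem:flower}(b), $\cV_l(M)$ has an $X^{(\lambda(l))}$-computable copy. By (c), there is an $X^{(m)}$-computable isomorphism from $\cV_l(M)$ to that copy. Take the disjoint union of these copies, and carry the transported arithmetic across. The result is a graded $X$-copy of $\cA(M)$.
\end{proof}

\begin{corollary}
For each $n$, there is a theory of one binary relation that is definitionally equivalent to $\PA_n$ and has a computable nonstandard model.
\end{corollary}

\subsection{The Limits of Finite Signatures}\label{subsec:limits}

In this subsection, $X^*=X''\oplus\zn$. What distinguishes a finite signature is that its existential formulas translate into arithmetical formulas of bounded complexity, so that (S2) applies to them.

\begin{prop}\label{prop:upper}
Let $T$ be a theory in a finite signature, definitionally equivalent to $U$. There is a $\Sigma^0_6[n]$ class $\mathcal D\supseteq\NS(T)$ with the following property: for each $X\in\mathcal D$, there is a countable nonstandard model of $T$ in which the existential type of every tuple is $X$-c.e.
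\end{prop}

\begin{proof}
We may assume $T$ is deductively closed. It is then $\zn$-c.e., as it consists of the sentences whose translations are provable in $U$.

Let $A$ be a structure in the signature of $T$. Let $\Gamma_A$ be the set of $\exists\forall$ and $\forall\exists$ sentences true in $A$. For a nonempty tuple $\vec a$, let $\tp(\vec a)$ be the set of existential and universal formulas that it satisfies, in variables $\vec x=(x_0,x_1,\dots)$. Call a pair $(\vec a,\varphi(\vec x))$, where $\varphi$ is an arbitrary formula, \emph{acceptable} if
\begin{equation}\label{eq:acc}
T\cup\Gamma_A\cup\{x_0>\bar j:j\in\omega\}\cup\tp(\vec a)\cup\{\varphi\}
\end{equation}
is consistent. Call $A$ \emph{adequate} if:
\begin{enumerate}[label=(\roman*)]
\item there is an acceptable pair, and
\item whenever $(\vec a,\exists y\,\varphi(\vec x,y))$ is acceptable, there is an acceptable pair $(\vec a'b,\varphi)$ with $\tp(\vec a')=\tp(\vec a)$.
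\end{enumerate}
Let $\mathcal D$ be the class of sets that compute an adequate structure on $\omega$.

The oracle $X''$ decides whether $\Phi_e^X$ is a diagram. If it is one, $X''$ uniformly computes $\Gamma_A$ and the sets $\tp(\vec a)$, and decides whether two of the latter are equal. Hence acceptability is $\Pi^0_1(X^*)$, and adequacy is $\Pi^0_3(X^*)$. Quantifying over $e$ shows that $\mathcal D$ is $\Sigma^0_6[n]$.

Next we show that every nonstandard $A\models T$ is adequate, so that $\NS(T)\subseteq\mathcal D$. For (i), take a nonstandard element and a tautology. For (ii), the set (\ref{eq:acc}) formed with $\varphi(\vec x,y)$ is consistent. By (S2), it is c.e.\ in a member of $\SSy(A)$. By (S1), it has a completion in $\SSy(A)$. Let $q(\vec x,y)$ consist of the existential and universal formulas in that completion. The existential closure of a finite conjunction from $q$ is an $\exists\forall$ sentence consistent with $\Gamma_A$, and so is true in $A$. By (S2), some tuple $\vec a'b$ of $A$ realizes $q$. Then $\tp(\vec a'b)=q$ and $\tp(\vec a')=\tp(\vec a)$, and the completion witnesses that $(\vec a'b,\varphi)$ is acceptable.

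Finally, let $A$ be adequate and $X$-computable. List all formulas $\psi_s(x_0,\dots,x_s,y)$, allowing dummy variables. Start with an acceptable pair $(\vec a_0,\varphi_0)$. Given $(\vec a_s,\varphi_s)$, apply (ii) to
\[
\varphi_s\land\bigl((\exists y\,\psi_s)\to\psi_s\bigr),
\]
whose existential quantification in $y$ is equivalent to $\varphi_s$. Renaming $y$ as the next variable gives $(\vec a_{s+1},\varphi_{s+1})$. The associated sets (\ref{eq:acc}) are consistent, and each implies the one before, so their union has a model. By the Tarski--Vaught test, the values of the $x_i$ form an elementary substructure. It is a countable nonstandard model of $T$. Each of its tuples has the same existential type as a tuple of $A$, and that type is $X$-c.e.
\end{proof}

The next lemma is the generic copy argument of Richter \cite{richter} and Andrews--Miller \cite{am}.

\begin{lemma}\label{lem:avoid}
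Let $N$ be a countably infinite structure in a finite signature, all of whose existential types are $X$-c.e. If $F\subseteq\omega^\omega$ is $F_\sigma$ and $X\notin F^\uparrow$, then $N$ has a copy outside $F^\uparrow$.
\end{lemma}

\begin{proof}
We build a bijection $\omega\to N$ as a union of injective tuples, and pull $N$ back along it. An injective tuple $\vec a$ determines a finite part $D(\vec a)$ of the diagram. Write $F$ as a countable union of closed sets. Besides steps ensuring surjectivity, we take one step for each of these closed sets $E$ and each functional $\Phi$.

Let $\vec a$ be the current tuple. Suppose that, for some extension $\vec b$, $\Phi^{D(\vec b)}$ outputs a string with no extension in $E$; or that, for some extension $\vec b$ and some $l$, no further extension makes $\Phi$ converge on all inputs below $l$. Then we move to $\vec b$, which ensures that $\Phi$ does not compute a member of $E$ from our copy.

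One of these cases must occur. The diagrams $D(\vec b)$ with $\vec b\supseteq\vec a$ form an $X$-c.e.\ set, since they can be read off from the existential type of $\vec a$. If the second case fails, $X$ can search for an increasing sequence of such diagrams on which $\Phi$ converges on longer and longer initial segments. If the first case also fails, the resulting $X$-computable function lies in the closed set $E$, a contradiction.
\end{proof}

\begin{thm}\label{thm:finite}
Let $\CC$ be an intersection of classes $F^\uparrow$, where each $F\subseteq\omega^\omega$ is $F_\sigma$. Then $\CC=\NS(T)$ for some theory $T$ in a finite signature, definitionally equivalent to $U$, if and only if $\CC$ is $\Sigma^0_6[n]$ and contains every $Y\gg\zn$.
\end{thm}

\begin{proof}
Sufficiency is Theorem \ref{thm:binary}. Suppose $\CC=\NS(T)$. By Theorem \ref{thm:main}, $\CC$ contains every $Y\gg\zn$. Take $\mathcal D\supseteq\CC$ from Proposition \ref{prop:upper}, and let $X\in\mathcal D$. If $X\notin F^\uparrow$ for one of the given sets $F$, then Lemma \ref{lem:avoid} produces a nonstandard model of $T$ whose diagram is outside $F^\uparrow$. This contradicts $\NS(T)\subseteq F^\uparrow$. Hence $\CC=\mathcal D$.
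\end{proof}

\begin{corollary}\label{cor:sharp}
There is an upward closed $\Pi^0_6[n]$ class containing every $Y\gg\zn$ that is not the nonstandard spectrum of any theory in a finite signature definitionally equivalent to $U$.
\end{corollary}

\begin{proof}
Let $G$ be a low $1$-generic set with columns $G_j$, and put $X_j=\bigoplus_{l\neq j}G_l$. Then $G_j\not\leq_TX_j$, and $G$ computes no set of PA degree (see \cite{dh}). For $S\subseteq\omega$, put
\[
\CC_S=\{Y:\ Y\gg\zn,\text{ or }G_j\leq_TY\text{ for all }j\notin S\}.
\]
Thus $X_j\in\CC_S$ if and only if $j\in S$. Also $\CC_S=\bigcap_{j\notin S}(E\cup\{G_j\})^\uparrow$, where $E$ is the closed set of $\{0,1\}$-valued functions that are diagonally noncomputable relative to $\zn$.

Choose $S$ to be $\Pi^0_4(\emptyset^*)$ but not $\Sigma^0_4(\emptyset^*)$. The conditions $Y\gg\zn$ and $G_j\leq_TY$ are $\Sigma^0_2(Y^*)$, so $\CC_S$ is $\Pi^0_6[n]$. As $G$ is low, $X_j^*\leq_T\emptyset^*$ uniformly in $j$. If $\CC_S$ were $\Sigma^0_6[n]$, then $S$ would be $\Sigma^0_4(\emptyset^*)$. Now apply Theorem \ref{thm:finite}.
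\end{proof}

\begin{remark}\label{rmk:unbounded}
The classes $\CC_S$ give two further examples for $U=\PA$. With $S=\emptyset^{(\omega)}$, Theorem \ref{thm:main} yields a nonstandard spectrum that is not arithmetical. With $k\geq1$ and $S$ a $\Pi^0_{k+5}$-complete set, Theorem \ref{thm:binary} realizes
\[
\CC_S\cup\{Y:Y^{(k)}\geq_T\emptyset^{(k+1)}\}
\]
with one binary relation. This class contains the low set $X_j$ exactly when $j\in S$, so it is not $\Sigma^0_{k+5}$. Thus no fixed level of the arithmetical hierarchy contains all finite-signature spectra, and the hypothesis on $\CC$ in Theorem \ref{thm:finite} cannot be dropped.
\end{remark}

\section{Further Questions}\label{sec:questions}

Theorem \ref{thm:main} settles the problem for computable signatures. For finite signatures, Corollary \ref{cor:sharp} and Remark \ref{rmk:unbounded} show that the answer cannot depend on the complexity of the class alone.

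\begin{question}
Which classes are nonstandard spectra of theories in a finite signature definitionally equivalent to $\PA$? Is every such class arithmetical?
\end{question}

Our constructions store the oracle in the theory of the model, and so rely on the incompleteness of $U$.

\begin{question}
What are the nonstandard spectra of theories definitionally equivalent to a given completion of $\PA$, such as true arithmetic?
\end{question}

\end{document}
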